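# Prefixal factorizations: a complete description of $\mathcal P_\infty$, and colourings that separate continuum many words

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Luca and Zamboni introduced the class $\mathcal P_\infty$ of infinite words all of whose iterated derived words have a prefixal factorization, and determined its Sturmian members. We characterize this class over every finite alphabet: a word belongs to it exactly when the length of the longest border of its prefixes tends to infinity. We deduce an explicit classification for all episturmian words. We also prove a simultaneous version of the Wojcik–Zamboni colouring theorem: in every infinite minimal subshift, one 8-colouring prevents monochromatic factorizations of a whole Cantor set of words. Both open questions of de Luca and Zamboni are answered.

## 1. Introduction

Alphabets are finite. Positions start at $0$, and $x[i,j)=x_i\cdots x_{j-1}$. "Periodic" means purely periodic. The shift orbit closure of $x$ is denoted $\Omega(x)$. A *border* of a finite word is a nonempty proper prefix that is also a suffix.

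Let $\mathcal P_1$ be the class of infinite words that are products of their own nonempty prefixes. By [1, Section 3], the following are equivalent:

- $x\in\mathcal P_1$;
- $x$ has finitely many unbordered prefixes;
- $x$ is a product of its unbordered prefixes.

This last factorization is unique. Its first block is the longest unbordered prefix of $x$, whose length is denoted $N(x)$. Numbering the distinct blocks $1,2,\dots$ in order of first appearance gives the *derived word* $\delta(x)$. The class $\mathcal P_\infty$ consists of the words $x$ with $\delta^n(x)\in\mathcal P_1$ for all $n\ge0$. For such a word put $\nu_x(n)=N(\delta^n(x))$.

A colouring of the nonempty finite words *separates* $x$ if $x$ has no factorization $u_1u_2\cdots$ with all $u_i$ of the same colour. Let $\mathbf P$ be the class of words that no finite colouring separates.

### Previous results

De Luca and Zamboni [1] proved two main theorems.

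1. $\mathbf P\subseteq\mathcal P_\infty$.
2. A Sturmian word is in $\mathcal P_\infty$ if and only if it is *nonsingular*, that is, no proper suffix of it is a standard Sturmian word.

The first was superseded by Wojcik and Zamboni [3], who proved that every non-periodic word is separated by some 2-colouring. Words that are not uniformly recurrent had been treated in [2]. Ivan, Leader and Zamboni [4] later gave a related Ramsey characterization of eventually periodic words.

These theorems treat one word at a time. Products of the colourings of [3] separate any finite set of non-periodic words, with a number of colours that grows with the set. Question 2 of [1] asks whether, for uniformly recurrent $x$, a finite colouring can only ever separate finitely many words of $\Omega(x)$.

Question 1 of [1] asks whether eventual periodicity of $\nu_x$ forces $x$ to be a fixed point of a morphism. It also asks whether $\nu_x$ is eventually periodic when $x\in\mathcal P_\infty$ is fixed by a primitive morphism.

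I know of no earlier answer to either question, and of no extension of the Sturmian classification.

### New results

Let $b_x(m)$ be the length of the longest border of $x[0,m)$, or $0$ if there is none. For a uniformly recurrent $x$ and a nonempty prefix $w$, cut $x$ at the start of every occurrence of $w$. The blocks are the *return words* to $w$. Numbering them in order of first appearance gives Durand's derived sequence $\mathcal D_w(x)$ [5].

**Theorem A.** For every infinite word $x$, the following are equivalent.

1. $x\in\mathcal P_\infty$.
2. $b_x(m)\to\infty$ as $m\to\infty$.
3. Every left-infinite word whose factors all occur in $x$ has infinitely many suffixes that are prefixes of $x$.
4. $x$ is uniformly recurrent, and $\mathcal D_w(x)\in\mathcal P_1$ for every nonempty prefix $w$.

An episturmian word $x$ has a directive word $a_1a_2\cdots$. It is obtained by composing morphisms, the $n$th of which inserts $a_n$ either to the left or to the right of each letter different from $a_n$. Let $H(x)$ be the set of indices of the left insertions, normalized as in Section 3. Let
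$$I(n)=\{m>n:\ a_m\notin\{a_{n+1},\dots,a_{m-1}\}\}$$
be the set of first occurrences of letters after index $n$.

**Theorem B.** An episturmian word $x$ is in $\mathcal P_\infty$ if and only if $I(n)\subseteq H(x)$ for infinitely many $n$.

For Sturmian words this is the theorem of de Luca and Zamboni. In an Arnoux–Rauzy subshift on three or more letters, it yields continuum many words outside $\mathcal P_\infty$, so nonsingularity is no longer sufficient.

**Theorem C.** Let $X\subseteq A^\omega$ be an infinite minimal subshift.

1. Every nonempty open subset of $X$ contains a Cantor set all of whose words are separated by a single 8-colouring.
2. For every non-periodic $x\in A^\omega$, a single 10-colouring separates $x$ and all words of some Cantor subset of $X$.

Thus Question 2 has a negative answer for **every** non-periodic uniformly recurrent word. The gain over [3] is from one word to continuum many, with an absolute bound on the number of colours. I do not claim that 8 and 10 are optimal.

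A word is *primitive substitutive* if it is the image, under a non-erasing morphism, of a fixed point of a primitive substitution.

**Theorem D.**

1. For $x\in\mathcal P_\infty$, the sequence $(\delta^n(x))_{n\ge0}$ is eventually periodic if and only if $x$ is primitive substitutive. In that case $\nu_x$ is eventually periodic.
2. There are continuum many binary words $x\in\mathcal P_\infty$ with $\nu_x(n)=3$ for all $n$. All but countably many of them are therefore not morphic.

This answers both parts of Question 1.

## 2. Proof of Theorem A

For an infinite set $C=\{0=c_0<c_1<\cdots\}$, let $x_C$ be the sequence whose $k$th letter is the word $x[c_k,c_{k+1})$. Say that $C$ *has radius* $r$ if
$$x[i,i+r)=x[j,j+r)\quad\text{implies}\quad(i\in C\iff j\in C).$$

**Lemma 1.** Let $k,\ell\ge1$.

(a) If $C$ has radius $r$ and $b_x(c_k+r)>r$, then $x_C[0,k)$ is bordered.

(b) If $x[0,\ell)$ occurs at every position of $C$ and $x_C[0,k)$ is bordered, then $b_x(m)\ge\ell$ whenever $c_{k-1}+\ell\le m\le c_k+\ell$.

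*Proof.* (a) The word $x[0,c_k+r)$ has a period $p$ with $0<p<c_k$. For $0\le i\le c_k-p$ we therefore have $i\in C$ if and only if $i+p\in C$. In particular $p$ and $c_k-p$ lie in $C$. The blocks between $p$ and $c_k$ then repeat those between $0$ and $c_k-p$.

(b) Take a border of length $j$ and put $p=c_{k-j}$, so that $0<p\le c_{k-1}$. We have $x[p,c_k)=x[0,c_j)$, and both occurrences are followed by $x[0,\ell)$. Hence $x[p,m)$ is a border of $x[0,m)$. Its length is at least $\ell$. ∎

Suppose that $\delta^n(x)$ is defined. Decoding $n$ times turns each of its letters into a word, which we call a *level-$n$ block*. Let $C_n$ be the set of positions of $x$ at which these blocks start, and let $\lambda_n$ be the length of the first block. Thus $C_0=\mathbb N$ and $\lambda_0=1$.

**Lemma 2.** Let $n\ge1$, and suppose that $\delta^n(x)$ is defined.

(a) Each level-$n$ block is a prefix of $x$ whose length lies in $[\lambda_{n-1},\lambda_n]$. Up to renaming letters, $x_{C_n}=\delta^n(x)$.

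(b) $C_n$ has radius $\lambda_1+\dots+\lambda_n$.

(c) If $x\in\mathcal P_\infty$ is not periodic, then $\lambda_n\to\infty$ and $C_n$ has radius $3\lambda_n$.

*Proof.* Put $z=\delta^{n-1}(x)$.

(a) Distinct letters of $\delta^n(x)$ stand for distinct nonempty prefixes of $z$, and the first letter stands for the longest of them. Decoding these prefixes gives the assertion.

(b) Call a finite word *good* if it has a nonempty suffix that is a prefix of $z$. Consider the factorization of $z$ into unbordered prefixes.

If a block starts at $i$, then $z[i,j)$ is good for every $j>i$. If no block starts at $i$, let $j$ be the start of the next block. Then $z[i,j)$ is not good, since otherwise the block containing $i$ would have a border.

Consequently, a position $i$ of $x$ lies in $C_n$ exactly when both of the following hold:

- $i\in C_{n-1}$;
- for every $j\in C_{n-1}\cap(i,i+\lambda_n]$, the level-$(n-1)$ blocks between $i$ and $j$ spell a good word.

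If $C_{n-1}$ has radius $r$, these conditions depend only on $x[i,i+\lambda_n+r)$. Since $C_0$ has radius $0$, (b) follows by induction.

(c) No $\delta^n(x)$ is constant, so each has an unbordered prefix of length at least $2$. By (a), $\lambda_{n+1}\ge\lambda_n+\lambda_{n-1}$. Hence $\lambda_n\to\infty$. Summing $\lambda_k\le\lambda_{k+2}-\lambda_{k+1}$ gives $\lambda_1+\dots+\lambda_{n-2}\le\lambda_n$, and (b) then gives radius $3\lambda_n$. ∎

**Proof of Theorem A.**

$(2)\Rightarrow(1)$. Suppose that $\delta^n(x)$ is defined, where $n\ge 0$. The set $C_n$ has a finite radius. By Lemma 1(a), all sufficiently long prefixes of $\delta^n(x)$ are bordered. So $\delta^n(x)\in\mathcal P_1$, and induction gives (1).

$(1)\Rightarrow(2)$. This is clear if $x$ is periodic. Otherwise fix $n\ge1$. The word $x[0,\lambda_{n-1})$ occurs at every position of $C_n$, and all long prefixes of $x_{C_n}$ are bordered. Lemma 1(b) gives $\liminf_m b_x(m)\ge\lambda_{n-1}$. Let $n\to\infty$.

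$(2)\Rightarrow(3)$ and $(4)$. Fix $\ell\ge1$, and choose $M>\ell$ with $b_x(m)\ge\ell$ for all $m\ge M$. Start from a prefix of length at least $M$ and repeatedly pass to its longest border. We reach a border whose length lies in $[\ell,M)$.

Hence every factor of $x$ of length $M$ ends with a prefix of $x$ of length at least $\ell$. This proves (3), and shows that $x$ is uniformly recurrent. The set of occurrences of a prefix $w$ has radius $|w|$, so Lemma 1(a) gives $\mathcal D_w(x)\in\mathcal P_1$.

$(4)\Rightarrow(2)$. For each $\ell$, apply Lemma 1(b) to the set of occurrences of $x[0,\ell)$.

$(3)\Rightarrow(2)$. Suppose that $b_x(m)<\ell$ for infinitely many $m$. Align the corresponding prefixes at their right ends. A subsequence converges to a left-infinite word whose factors occur in $x$. None of its suffixes of length at least $\ell$ is a prefix of $x$, contrary to (3). ∎

**Corollary 3.** The class $\mathcal P_\infty$ is closed under taking suffixes and under non-erasing morphisms.

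*Proof.* Condition (3) is preserved when the first letter of $x$ is deleted. Let $h$ be a non-erasing morphism. A border of $x[0,m)$ of length $\ell$ gives a border of length at least $\ell$ in each prefix of $h(x)$ that ends within the image of $x_{m-1}$. So (2) passes from $x$ to $h(x)$. ∎

## 3. Episturmian words

Let $\psi_a$ be the morphism with $\psi_a(a)=a$ and $\psi_a(b)=ab$ for $b\ne a$. We use the following standard facts [6, 7]; see also [8, Sections 2–3].

Given a word $a_1a_2\cdots$, let $s^{(n)}$ be the standard episturmian word directed by $a_{n+1}a_{n+2}\cdots$, and put $X_n=\Omega(s^{(n)})$.

- We have $s^{(n-1)}=\psi_{a_n}(s^{(n)})$.
- The word $s^{(n)}$ is uniformly recurrent, and its set of factors is closed under reversal.
- The letters of $s^{(n)}$ are those occurring in $a_{n+1}a_{n+2}\cdots$.
- The episturmian words are exactly the members of the sets $X_0$, as the directive word varies.

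We use the desubstitution of Justin and Pirillo [7] in the following form. Let $y\in X_{n-1}$ and $a=a_n$. There is a unique word $y'$ such that
$$\psi_a(y')=\begin{cases}y&\text{if $y$ begins with $a$,}\\ ay&\text{otherwise.}\end{cases}$$
A word $v$ occurs in $s^{(n)}$ exactly when $\psi_a(v)a$ occurs in $s^{(n-1)}$, so $y'\in X_n$. The map $y\mapsto y'$ is continuous. In the second case, $y'$ and $y$ begin with the same letter.

For $x\in X_0$ put $x^{(0)}=x$ and $x^{(n)}=(x^{(n-1)})'$, and define
$$H(x)=\{n\ge1:\ x^{(n-1)}\text{ begins with }a_n\}.$$

**Lemma 4.**

(a) For every $y\in X_0$ and $n\ge0$, the set $H(y)$ meets $I(n)$.

(b) If $n_{i+1}\in I(n_i)$ for all $i\ge0$, then some $y\in X_0$ satisfies $H(y)\cap(n_0,\infty)=\{n_1,n_2,\dots\}$.

*Proof.* (a) Let $d$ be the first letter of $y^{(n)}$, and let $m>n$ be least with $a_m=d$. The words $y^{(n)},\dots,y^{(m-1)}$ all begin with $d$. Thus $m\in I(n)$ is the least element of $H(y)$ greater than $n$.

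(b) Put $d_n=a_{n+1}$ for $n<n_0$, and $d_n=a_{n_{i+1}}$ for $n_i\le n<n_{i+1}$. Each $d_n$ begins some word of $X_n$. For each $n\ge1$, either $d_{n-1}=a_n$ or $d_{n-1}=d_n\ne a_n$.

Every $z\in X_n$ beginning with $d_n$ is therefore equal to $y'$ for some $y\in X_{n-1}$ beginning with $d_{n-1}$. Indeed, take $y=\psi_{a_n}(z)$ in the first case, and delete the first letter of that word in the second.

By compactness, there is $y\in X_0$ such that $y^{(n)}$ begins with $d_n$ for all $n$. For $n>n_0$, the equality $d_{n-1}=a_n$ holds exactly when $n$ is one of the $n_i$. ∎

For $x,y\in X_0$, let $O(x,y)$ be the set of nonempty prefixes of $x$ whose reversals are prefixes of $y$.

**Lemma 5.** There is a bijection between $O(x,y)$ and $H(x)\cap H(y)$.

*Proof.* Put $a=a_1$. Given a nonempty factor $u$ of $s^{(0)}$, add an $a$ at each end of $u$ that does not already carry an $a$. The result is $\psi_a(u')a$ for a unique, possibly empty, word $u'$. The operation $u\mapsto u'$ commutes with reversal.

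The word $u$ is a prefix of $x$ exactly when $u'$ is a prefix of $x'$ and either both or neither of $u,x$ begin with $a$. The same holds for the reversal of $u$ and $y$. So $u\mapsto u'$ maps $O(x,y)$ into $O(x',y')\cup\{\varepsilon\}$. It is injective there, because $x$ and $y$ determine which letters were added.

Every $v\in O(x',y')$ is attained. To find its preimage, start with $\psi_a(v)a$. Delete the first letter if $x$ does not begin with $a$, and the last letter if $y$ does not begin with $a$. The empty word is attained exactly when $a\in O(x,y)$, that is, when $1\in H(x)\cap H(y)$.

Now iterate, using $a_2,a_3,\dots$. Each step shortens the word, unless the word is a single letter different from the current directive letter. Such a letter stays unchanged until it appears in the directive word, which it eventually does.

So each $u\in O(x,y)$ first becomes empty at some step $n$. The preceding paragraphs, applied at every level, show that $u\mapsto n$ is a bijection onto $H(x)\cap H(y)$. ∎

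**Proof of Theorem B.** The left-infinite words in Theorem A(3) are the reversals of the words of $X_0$. By Lemma 5, $x\in\mathcal P_\infty$ if and only if $H(x)\cap H(y)$ is infinite for every $y\in X_0$.

If $I(n)\subseteq H(x)$ for infinitely many $n$, this holds by Lemma 4(a). Otherwise, starting from a large $n_0$, we can choose $n_{i+1}\in I(n_i)\setminus H(x)$ for every $i$. Lemma 4(b) then gives a word $y$ with $H(x)\cap H(y)$ finite. ∎

**Three or more letters.** For the $d$-bonacci directive word $(12\cdots d)^\omega$, Theorem B says that $x\in\mathcal P_\infty$ exactly when $H(x)$ contains $d$ consecutive integers infinitely often.

More generally, suppose that three distinct letters $a,b,c$ occur infinitely often in the directive word. In Lemma 4(b), choose each $a_{n_{i+1}}$ freely from $\{a,b\}$. This gives continuum many words. None is in $\mathcal P_\infty$, since every $I(n)$ contains an occurrence of $c$.

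**The Sturmian case.** Suppose that there are two letters, each occurring infinitely often in the directive word, and that $x\notin\mathcal P_\infty$. For large $m\in H(x)$ we have $I(m-1)\not\subseteq H(x)$, so the next occurrence of the other letter is not in $H(x)$. The next element of $H(x)$ is therefore the next occurrence of $a_m$.

It follows that all $x^{(n)}$ with $n$ large begin with one fixed letter $c$. Conversely, this property implies $I(n)\not\subseteq H(x)$ for large $n$.

The property is equivalent to singularity. It gives $c^{-1}x^{(n-1)}=\psi_{a_n}(c^{-1}x^{(n)})$ for large $n$. Hence $x^{(n)}=cs^{(n)}$, and $s^{(0)}$ is a proper suffix of $x$. Conversely, if $x=u_0s^{(0)}$ with $u_0$ nonempty, then $x^{(n)}=u_ns^{(n)}$ with $u_n$ nonempty. Here $u_n=u_{n-1}$ if all letters of $u_{n-1}$ after the first equal $a_n$, and $|u_n|<|u_{n-1}|$ otherwise. So $u_n$ is eventually a fixed letter. This recovers the theorem of [1].

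## 4. Proof of Theorem C

Let $L$ be the set of factors of words of $X$. Since $X$ is infinite and minimal, it has no periodic or isolated points, and every word of $L$ occurs in every point of $X$.

We combine the lexicographic comparison of Wojcik and Zamboni [3] with a choice of points for which each long block determines how the next block begins.

### 4.1. Regular points

Say that $u$ *forces* $w$ if $uw\in L$ and $w$ is the only word of its length with this property. The next lemma is a combinatorial form of the fact that minimal maps are almost one-to-one [9].

**Lemma 6.**

(a) If $vw\in L$, then $sv$ forces $w$ for some word $s$.

(b) If $sw\in L$, there is a word $r$ such that $s$ is the unique word of its length with $swr\in L$.

*Proof.* (a) First let $w=a$ be a letter. Order the alphabet so that $a$ is largest, and let $y$ be the lexicographically least point of $X$. It has a prefix $sva$. If $svb\in L$ with $b\ne a$, a point beginning with $svb$ would be smaller than $y$. So $sv$ forces $a$.

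For $w=w'a$, choose $s_1$ such that $s_1vw'$ forces $a$. By induction on $|w|$, choose $s_2$ such that $s_2s_1v$ forces $w'$. Then $s_2s_1v$ forces $w$.

(b) Apply (a) to the reversed language, which is also the language of a minimal subshift. ∎

Call $p\in X$ *regular* if for every $M$ there is $n$ such that
$$|u|\ge n\ \text{ and }\ u\,p[0,n)\in L\quad\Longrightarrow\quad u\text{ forces }p[0,M).$$
If one value of $n$ works, so does every larger value.

**Lemma 7.** Every nonempty open subset of $X$ contains uncountably many regular points.

*Proof.* For fixed $M$, the points for which such an $n$ exists form an open set. To see that it is dense, take $w\in L$ with $|w|\ge M$. Choose $s$ forcing $w$, and then $r$ as in Lemma 6(b).

Let $p\in X$ begin with $wr$, and put $n=|swr|$. If $|u|\ge n$ and $u\,p[0,n)\in L$, then $u$ ends with $s$, so it forces $w$. This proves density. The lemma follows from Baire's theorem, since $X$ has no isolated points. ∎

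### 4.2. The construction

Fix a lexicographic order and a nonempty open set $U\subseteq X$. We construct finite sets $F_0\subseteq F_1\subseteq\cdots$ of regular points, and integers
$$1=n_0\le d_0<n_1\le d_1<\cdots.$$
The points of $F_j$ will have distinct prefixes of length $n_j$, and no proper suffix of a point of $F_j$ will lie in $F_j$.

Let $F_0$ consist of one regular point of $U$. Choose $d_0\ge1$ so that every point of $X$ sharing its first $d_0$ letters lies in $U$. Given $F_j,n_j,d_j$, proceed as follows.

**Step 1: new points.** If $j$ is odd, put $p^*=p$ for each $p\in F_j$.

If $j$ is even, choose in turn, for each $p\in F_j$, a regular point $p^*$ sharing its first $d_j$ letters. Require that $p^*$ neither is a suffix of a previously chosen point nor has one as a suffix. In particular $p^*\neq p$. Only countably many points are excluded, so Lemma 7 allows this choice.

In both cases put $F_{j+1}=F_j\cup\{p^*:p\in F_j\}$.

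**Step 2: the length $n_{j+1}$.** Choose $M\ge d_j$ so that the points of $F_{j+1}$ have distinct prefixes of length $M$. Choose $n_{j+1}>M$ witnessing regularity for this $M$ at all these points. Then:

> **(R)** If $|u|\ge n_{j+1}$, at most one $p\in F_{j+1}$ satisfies $u\,p[0,n_{j+1})\in L$. If there is such a point, then $u$ forces $p[0,d_j)$.

**Step 3: colours.** The words of *stage $j$* are the prefixes $u$ of points of $F_{j+1}$ with $n_j\le|u|<n_{j+1}$.

The *source* of $u$ is the unique point $\alpha(u)\in F_j$ sharing its first $n_j$ letters. A *target* of $u$ is a point $\beta(u)\in F_j$ with $u\,\beta(u)[0,n_j)\in L$. There is at most one target, by (R) at the previous stage, or because $|F_0|=1$.

Colour $u$ black if it has no target. Otherwise call $u$ *active*, and let its colour record three things:

- the parity of $j$;
- whether $u\beta(u)$ is lexicographically smaller or larger than $\alpha(u)$;
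- whether $u\beta(u)^*$ is lexicographically smaller or larger than $\alpha(u)^*$.

The stars refer to Step 1 of stage $j$. Equality is impossible in either comparison, because no proper suffix of a point of $F_{j+1}$ lies in $F_{j+1}$.

For odd $j$ the two comparisons coincide. So the active words of all stages together use at most $4+2=6$ colours.

**Step 4: the length $d_{j+1}$.** We claim that no $q\in F_{j+1}$ is an infinite product $u_1u_2\cdots$ of active stage-$j$ words of one colour.

In such a product, $\beta(u_k)=\alpha(u_{k+1})$ for every $k$. Also $q$ equals $\alpha(u_1)$ or $\alpha(u_1)^*$. In the first case put
$$q_k=u_1\cdots u_k\,\alpha(u_{k+1})\qquad(k\ge0).$$
The word $q_k$ compares with $q_{k-1}$ as $u_k\beta(u_k)$ compares with $\alpha(u_k)$. So $(q_k)$ is strictly monotone. But $q_k$ converges to $q=q_0$, which is impossible because lexicographic closed intervals are closed sets. In the second case, use $\alpha(u_{k+1})^*$ and the starred comparison. This proves the claim.

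There are finitely many stage-$j$ words. By König's lemma, there is $B_j$ such that:

> **(B)** If a prefix of a point of $F_{j+1}$ is a product of active stage-$j$ words of one colour, then its length is at most $B_j$.

Since no proper suffix of a point of $F_{j+1}$ lies in $F_{j+1}$, we can choose $d_{j+1}\ge B_j+n_{j+1}$ such that:

> **(S)** For $q,q'\in F_{j+1}$ and $1\le t\le B_j$, the word $q[t,d_{j+1})$ is not a prefix of $q'$.

This completes the induction.

Let $K$ be the closure of $\bigcup_jF_j$. By Step 1, $K$ has no isolated points, and:

> **(K)** For every $j$, each point of $K$ shares its first $d_j$ letters with a point of $F_j$.

Thus $K$ is a Cantor set contained in $U$. Its nonempty prefixes are exactly the words that have been assigned a stage. Colour all other words white. At most eight colours have been used.

### 4.3. Every word of $K$ is separated

Suppose that $y=u_1u_2\cdots\in K$ is a monochromatic factorization. Its colour is not white, since $u_1$ is a prefix of $y$.

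If $u_k$ has stage $j$ and $u_{k+1}$ has stage at least $j$, then $u_k$ has a target by (K). In a black factorization the stages would therefore decrease strictly forever. So all blocks are active, and their stages have the same parity.

Let $j$ be the least stage that occurs, and let $u_k$ be the first block of that stage. Put $d=d_{j+1}$.

*The tail $u_ku_{k+1}\cdots$ shares its first $d$ letters with some $q\in F_{j+1}$.* If $k=1$, this is (K). Otherwise $u_{k-1}$ has stage $i\ge j+2$. By (R) it forces the first $d_{i-1}\ge d$ letters of its target. That target lies in $K$, so (K) applies again.

Consider the maximal run of stage-$j$ blocks starting at $u_k$. *This run is finite, of total length $t\le B_j$.* Otherwise, take the shortest initial product of its blocks that is longer than $B_j$. Its length is at most $B_j+n_{j+1}\le d$. So it is a prefix of $q$, contrary to (B).

By the minimality of $j$ and the parity condition, the block after this run has stage at least $j+2$. It is longer than $d$, so by (K) it begins with $q'[0,d)$ for some $q'\in F_{j+1}$. Hence $q[t,d)$ is a prefix of $q'$. This contradicts (S), and proves part 1.

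For part 2, choose $K$ so that its words begin with a letter different from $x_0$. All prefixes $u$ of $x$ are then white. Recolour them with two new colours, according as $ux<x$ or $ux>x$, as in [3]. Equality cannot occur, since $x$ is not periodic.

The words of $K$ remain separated. A monochromatic factorization $x=u_1u_2\cdots$ would make $(u_1\cdots u_kx)_{k\ge0}$ a strictly monotone sequence converging to its first term. So $x$ is separated too. ∎

**Remark.** The Cantor set cannot be replaced by a set of positive measure for a shift-invariant probability measure. Fix a finite colouring and a word $y$. Only finitely many positions of $y$ start a separated suffix: otherwise Ramsey's theorem, applied to those positions, would give a monochromatic factorization of one such suffix. The set of separated words is coanalytic, hence measurable, and by Poincaré recurrence it has measure zero.

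## 5. Proof of Theorem D

We use two results of Durand [5].

- A uniformly recurrent word $x$ is primitive substitutive if and only if it has only finitely many distinct derived sequences $\mathcal D_w(x)$.
- If $x$ is primitive substitutive and not periodic, there is an integer $\kappa$ such that every return word to a nonempty prefix $w$ has length at most $\kappa|w|$.

The final finiteness argument below follows his method.

**Part 1.** First suppose that $x$ has period $p$. Then $x$ is primitive substitutive. Since $C_1$ has a finite radius, it also has period $p$. So $\delta(x)$ has period $|C_1\cap[0,p)|$, which is less than $p$ unless $x$ is constant. Hence $\delta^n(x)=1^\omega$ for large $n$. From now on, let $x$ be non-periodic.

Suppose that $\delta^m(x)=\delta^n(x)=z$ with $1\le m<n$. The morphism $\tau$ that decodes from level $n$ to level $m$ fixes $z$. The image of every letter is a nonempty prefix of $z$, and $|\tau(1)|\ge2$. High powers of $\tau$ therefore send every letter to a long prefix of $z$, so $\tau$ is primitive. Since $x$ is a non-erasing morphic image of $z$, it is primitive substitutive.

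Conversely, let $x\in\mathcal P_\infty$ be primitive substitutive. Its finitely many sequences $\mathcal D_w(x)$ lie in $\mathcal P_1$, by Theorem A. Choose $k_0$ such that all their prefixes longer than $k_0$ are bordered.

Apply Lemma 1(b) to the occurrences of $x[0,\ell)$, for which $c_{k_0}\le k_0\kappa\ell$. With $\Lambda=k_0\kappa+1$, we obtain
$$b_x(m)\ge\ell\qquad\text{whenever }m\ge\Lambda\ell.\tag{$*$}$$

The first $\lambda_{n+1}$ letters of $x$ decode an unbordered prefix of $\delta^n(x)$. Lemmas 1(a) and 2(c) therefore give $b_x(\lambda_{n+1}+3\lambda_n)\le3\lambda_n$. By $(*)$,
$$\lambda_{n+1}<\Lambda(3\lambda_n+1)\le4\Lambda\lambda_n\qquad(n\ge0).$$

Fix $n\ge1$ and put $w=x[0,3\lambda_n)$. Since $C_n$ has radius $|w|$, every occurrence of $w$ starts at a position of $C_n$. For the same reason, the way a return word $v$ to $w$ is cut into level-$n$ blocks depends only on $vw$. Hence
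$$\delta^n(x)=\theta_n(\mathcal D_w(x))$$
for a morphism $\theta_n$. By Lemma 2(a), the image of each letter under $\theta_n$ has length at most
$$3\kappa\lambda_n/\lambda_{n-1}\le12\kappa\Lambda.$$

There are finitely many possibilities for $\mathcal D_w(x)$. The letters occurring in the images of $\theta_n$ form an initial segment of the positive integers, so the length bound leaves finitely many possibilities for $\theta_n$. Thus $\{\delta^n(x):n\ge1\}$ is finite, and the orbit of $x$ under $\delta$ is eventually periodic.

**Part 2.** Define
$$f_1:\ 1\mapsto112,\ 2\mapsto1,\qquad\qquad f_2:\ 1\mapsto122,\ 2\mapsto1.$$
For $e=e_1e_2\cdots\in\{1,2\}^\omega$, put $x(e)=\lim_n f_{e_1}\cdots f_{e_n}(1)$ and $e'=e_2e_3\cdots$. Then $x(e)=f_{e_1}(x(e'))$.

Both $f_{e_1}(1)$ and $f_{e_1}(2)$ are unbordered prefixes of $x(e)$. The word $x(e')$ begins with $1$ and contains $2$. Uniqueness of the factorization into unbordered prefixes gives
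$$\delta(x(e))=x(e'),\qquad N(x(e))=3.$$
So $x(e)\in\mathcal P_\infty$, and $\nu_{x(e)}$ is constantly $3$. The first three letters of $\delta^{n-1}(x(e))$ determine $e_n$, so the words $x(e)$ are pairwise distinct. Only countably many binary words are morphic. ∎

The constant $3$ is the least possible: by [1, Section 4], if $\nu_x$ is constantly $2$, then $x$ is the Fibonacci word up to renaming letters.
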